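\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cb}{C^\infty_{\mathrm{b}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bz}{\boldsymbol{\zeta}}

\title{Wong-Zakai approximation of density functions\\ without mollification}
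\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the law at a fixed time of the $m$-step Wong-Zakai approximation of a rough differential equation driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1/2]$. For driftless equations under a uniform H\"ormander condition, this law has a density for large $m$, which converges together with any given number of derivatives at the optimal rate $m^{1-4H}$. With a drift this is false: we construct a uniformly elliptic equation whose approximation has an atom for every $m$. In general the law is the sum of a regular part, which converges at the same rate, and a small remainder. We determine how large the remainder can be, and hence how narrow a mollifier can be used. This improves a theorem of Inahama and answers his question on the non-degeneracy of the approximation.
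\end{abstract}

\section{Introduction}

Let $w=(w_t)_{t\in[0,1]}$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1/2]$. We study the rough differential equation (RDE)
\begin{equation}\label{rde}
dy_t=\sigma(y_t)\,dw_t+b(y_t)\,dt,\qquad y_0=a\in\R^e,
\end{equation}
driven by the canonical rough path (RP) lift of $w$. For $H=1/2$ it is a Stratonovich equation. The vector fields $\sigma=[V_1,\dots,V_d]$ and $b=V_0$ are of class $\Cb$, that is, bounded together with all their derivatives. Replacing $w$ by its piecewise linear interpolation $w(m)$ on the grid $\{j/m\}$ turns \eqref{rde} into an ordinary differential equation (ODE). Its solution $y(m)$ is the Wong-Zakai approximation. Throughout, $t\in(0,1]$ is fixed.

Suppose that $y_t$ is non-degenerate in the sense of Malliavin and let $p_t$ be its density. Let $\varphi_\rho$ be the centered Gaussian density on $\R^e$ with covariance $\rho^2\mathrm{Id}$. Inahama \cite[Theorems 1.1 and 7.7]{ina} proved that, for $\delta>0$ and $0<\kappa<2H-\frac12$,
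\begin{equation}\label{old}
\sup_{\xi\in\R^e}\bigl|\E[\varphi_{m^{-\delta}}(y(m)_t-\xi)]-p_t(\xi)\bigr|=O(m^{-\kappa\wedge\delta}).
\end{equation}
He observed in \cite[Remark 7.8 (iii)]{ina} that the mollifier could be dropped if $y(m)_t$ were uniformly non-degenerate. He left it open, also for $H=1/2$, to find a sufficient condition for this.

We give a condition under which the mollifier can be dropped, show how narrow it can be under weaker conditions, and obtain the optimal rate. We distinguish four cases and attach a scale $\Theta_m$ to the last three.
\begin{enumerate}
\item[{\bf (A)}] $y_t$ is non-degenerate in the sense of Malliavin.
\item[{\bf (B)}] H\"ormander's condition holds at $a$: the smallest family which contains $V_1,\dots,V_d$ and is stable under $[V_i,\cdot\,]$, $0\le i\le d$, spans $\R^e$ at $a$. We set $\Theta_m=m^\gamma$ with an arbitrary $\gamma\in(0,2H)$. If the brackets with $V_0$ are not needed, $\gamma=2H$ is also allowed.
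\item[{\bf (C)}] $V_1,\dots,V_d$ satisfy the uniform H\"ormander condition: the Lie algebra they generate contains a finite set $\mathcal U$ with $\inf_{y\in\R^e}\inf_{|\eta|=1}\sum_{U\in\mathcal U}\la\eta,U(y)\ra^2>0$. We set $\Theta_m=m^{1+2H}(\log m)^2$.
\item[{\bf (D)}] {\bf (C)} holds and $b=0$. We set $\Theta_m=\infty$.
\end{enumerate}
Each case implies the preceding one. For {\bf (B)}$\Rightarrow${\bf (A)} see \cite{nu} if $H=1/2$ and \cite{chlt} otherwise. Set
\[
\|f\|_{(k)}=\max_{|\alpha|\le k}\sup_{\xi\in\R^e}(1+|\xi|)^k|\partial^\alpha f(\xi)|.
\]
The next two theorems are simplified forms of our main results, Theorems \ref{thm.small}, \ref{thm.main} and \ref{thm.wat}.

\begin{theorem}\label{thm.llt}
Assume {\bf (D)}. For all $k,q\in\N$ there exist $m_0$ and $C$ such that, for $m\ge m_0$, the Malliavin covariance matrix satisfies $\E[(\det\Sigma_{y(m)_t})^{-q}]\le C$, and $y(m)_t$ has a density $p^m_t$ of class $C^k$ with
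\[
\|p^m_t-p_t\|_{(k)}\le Cm^{1-4H}.
\]
\end{theorem}

\begin{theorem}\label{thm.moll}
Assume {\bf (A)}. The total variation distance between the laws of $y(m)_t$ and $y_t$ is $O(m^{1-4H})$. For every $\delta>0$ there is $C$ such that, for large $m$,
\begin{equation}\label{new}
\sup_{\xi\in\R^e}\bigl|\E[\varphi_\rho(y(m)_t-\xi)]-p_t(\xi)\bigr|\le C(m^{1-4H}+\rho^2)
\end{equation}
for all $\rho\in[m^{-\delta},1]$. In the cases {\bf (B)}--{\bf (D)} there is $c>0$ such that \eqref{new} holds for all $\rho\in(0,1]$ with $\log(1/\rho)\le c\,\Theta_m$.
\end{theorem}

Thus both exponents in \eqref{old} are doubled, without any loss and under the same hypothesis. The following theorem shows that the rate and the restrictions on $\rho$ are sharp. In particular, $b=0$ cannot be omitted from Theorem \ref{thm.llt}, even in the uniformly elliptic case.

\begin{theorem}\label{thm.sharp}
Let $t=1$. There are equations \eqref{rde} with $\Cb$-coefficients which have the following properties. In {\rm (iii)} and {\rm (iv)}, $d=e=2$, $b=0$, and $S$ is a bounded line segment.
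\begin{enumerate}
\item[{\rm (i)}] {\bf (D)} holds, and both $\|p^m_1-p_1\|_\infty$ and $\|p^m_1-p_1\|_{L^1}$ are at least $cm^{1-4H}$ for large $m$.
\item[{\rm (ii)}] $d=e=3$, $\sigma$ is uniformly elliptic, and $y(m)_1$ has an atom for every $m$. For infinitely many $m$ its mass is at least $\exp(-Cm^{1+2H}(\log m)^2)$.
\item[{\rm (iii)}] $\sigma(a)=\mathrm{Id}$ and $\PP(y(m)_1\in S)\ge\exp(-Cm^{2H})$ for every $m$.
\item[{\rm (iv)}] For $H=1/2$ and any given positive sequence $\vartheta_m$ decaying faster than every power of $m$: {\bf (A)} holds and $\PP(y(m)_1\in S)\ge\vartheta_m$ for infinitely many $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii)--(iv), $\sup_\xi\E[\varphi_\rho(y(m)_1-\xi)]$ is at least $c/\rho$ times the stated mass. Hence \eqref{new} can fail under {\bf (C)} when $\log(1/\rho)$ is a large multiple of $m^{1+2H}(\log m)^2$, and under {\bf (B)} when it is a large multiple of $m^{2H}$. Under {\bf (A)} it can fail for any given superpolynomially small sequence of widths; we show this for $H=1/2$ only. We do not know whether the endpoint $\gamma=2H$ is admissible in {\bf (B)} when brackets with $V_0$ are needed.
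\end{remark}

For Euler and It\^o-Taylor schemes driven by Brownian motion, mollified approximations of densities go back to Hu-Watanabe \cite{hw} and Bally-Talay \cite{bt}. In the uniformly elliptic case the densities of the Euler scheme themselves converge \cite{km,gu}, so Theorem \ref{thm.sharp} (ii) marks a real difference between the two schemes. For convergence in total variation of Markovian schemes, see \cite{br,bcp} and, under a local H\"ormander condition, Rey \cite{rey}. The exponent $4H-1$ has appeared before. Le\'on-Liu-Tindel \cite{llt} obtained the weak rate $4H-1-\ve$ for a modified Euler scheme, smooth test functions and $1/3<H<1/2$. Huber \cite{hub} obtained the sharp rate $4H-1$ for the truncated expected signature of $w(m)$.

The main difficulty is the following. Comparison with $y_t$, as in \cite{hw,bt}, bounds the probability that $y(m)_t$ degenerates only by powers of $1/m$. To go further one has to deal with large increments of $w$, for which a single step of the scheme may run through conjugate points. We show that, without drift, $e$ consecutive steps can degenerate only to a bounded order, however large the increments are (Proposition \ref{pr.type}). The proof carries out a rank stabilization argument, familiar from control theory \cite{kr,js}, over a differential field. A drift $b/m$ preserves this property for increments up to size $c\log m$, and the example in (ii) destroys it at size $C\log m$. This explains the scale in {\bf (C)}.

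Section 2 contains preliminaries. In Section 3 we extend the Sobolev estimates of \cite{ina} to a family of interpolated drivers, which we use in Section 4 to obtain the rate at low frequencies. Section 5 is deterministic and contains the key estimate. It is turned into a bound on the Malliavin covariance in Section 6. The main theorems are proved in Section 7, and Theorem \ref{thm.sharp} in Section 8.

\medskip\noindent
{\bf Notation:} $\bD_{q,r}$ and $\bD_\infty$ are the Sobolev spaces of Malliavin calculus, $D$ is the gradient and $D^*$ its adjoint. For $F\in\bD_\infty(\R^e)$ we write $\Sigma_F=(\la DF^i,DF^j\ra)_{i,j}$. Non-degeneracy means that $1/\det\Sigma_F$ has moments of all orders. A family is bounded in $\bD_\infty$ if it is bounded in each $\bD_{q,r}$. The flow of a vector field $W$ is $\ee^{sW}$, and $[U,W]=(\nabla W)U-(\nabla U)W$. For a diffeomorphism $\phi$ we set $\phi^*U=(\nabla\phi)^{-1}U\circ\phi$. The positive constants $c,C$ may change from line to line and never depend on $m$.

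\section{Preliminaries from Gaussian analysis}

We first record a localized integration by parts formula of a standard kind (cf.\ \cite{bcp}). For $F\in\bD_\infty(\R^e)$ and $\ve\in[0,1]$, consider the condition
\begin{equation}\label{nd}
\PP(\det\Sigma_F\le s)\le Ls^Q\qquad\text{for all }s>\ve.
\end{equation}
It implies the same condition with $(\ve/2,2^QL)$ in place of $(\ve,L)$. Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set $\psi_F^\ve=\chi(\det\Sigma_F/\ve)$ for $\ve>0$, and $\psi^0_F=1$.

\begin{lemma}\label{lem.ibp}
Let $k\in\N$ and $q_1,q_2\in(1,\infty)$ with $1/q_1+1/q_2<1$. The following holds for sufficiently large $Q$. If $F$ ranges over a bounded subset of $\bD_\infty(\R^e)$ and $(F,\ve)$ satisfies \eqref{nd} with a fixed $L$, then
\begin{align}
|\E[\partial^\alpha f(F)\psi_F^\ve Z]|&\le C\|f(F)\mathbf 1_{\{\det\Sigma_F>\ve\}}\|_{L^{q_1}}\|Z\|_{\bD_{q_2,k}},\label{ibp1}\\
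|\E[\ee^{\ii\la\eta,F\ra}\psi_F^\ve Z]|&\le C(1+|\eta|)^{-k}\|Z\|_{\bD_{2,k}}\label{ibp2}
\end{align}
for $|\alpha|\le k$, $f\in\Cb$, $\eta\in\R^e$ and $Z\in\bD_\infty$. Here $C$ is independent of $F,\ve,f,\eta,Z$.
\end{lemma}

\begin{proof}
Let $\ve>0$. The expectation in \eqref{ibp1} equals $\E[f(F)Z_\alpha]$, where $Z_\alpha$ is obtained from $\psi_F^\ve Z$ by $|\alpha|$ operations of the form $G\mapsto\sum_jD^*(G\,(\Sigma_F^{-1})_{ij}DF^j)$. The $l$th derivative of $s\mapsto\chi(s/\ve)s^{-j}$ is bounded by $C_{j,l}s^{-j-l}\mathbf 1_{\{s>\ve\}}$, uniformly in $\ve$. Moreover, \eqref{nd} gives $\E[(\det\Sigma_F)^{1-Q};\det\Sigma_F>\ve]\le C$. Thus $Z_\alpha$ vanishes on $\{\det\Sigma_F\le\ve\}$. By Cramer's rule, the continuity of $D^*$ and H\"older's inequality, its norm in $L^{q_1/(q_1-1)}$ is at most $C\|Z\|_{\bD_{q_2,k}}$ if $Q$ is large. This proves \eqref{ibp1} for $\ve>0$, and the case $\ve=0$ follows by letting $\ve\searrow0$. Taking $f=\ee^{\ii\la\eta,\cdot\ra}$ and $(q_1,q_2)=(4,2)$ gives \eqref{ibp2}.
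\end{proof}

For $1\le j\le m$, let $I_j=[(j-1)/m,j/m]$ and let $\zeta_j\in\R^d$ be the increment of $w$ on $I_j$. Set $\Gamma_{jk}=\E[\zeta_j^1\zeta_k^1]$ and $\bar\Gamma_j=\sum_k\Gamma_{jk}$.

\begin{lemma}\label{lem.cov}
{\rm (i)} We have $\sum_k|\Gamma_{jk}|\le2m^{-2H}$, the spectrum of $\Gamma$ lies in $[(2m)^{-1},2m^{-2H}]$, and
\begin{equation}\label{dirichlet}
\la v,\Gamma v\ra=\sum_j\bar\Gamma_j|v_j|^2+\sum_{j<k}|\Gamma_{jk}|\,|v_j-v_k|^2,\qquad v\in\CC^m.
\end{equation}
{\rm (ii)} The conditional law of $\zeta_j$ given $\zeta_1,\dots,\zeta_{j-1}$ has a density bounded by $Cm^{Hd}$.
\end{lemma}

\begin{proof}
We have $\Gamma_{jj}=m^{-2H}$, and $\Gamma$ is diagonal if $H=1/2$. If $H<1/2$, then
\begin{equation}\label{offdiag}
\Gamma_{jk}=-c_H\int_{I_j}\int_{I_k}|u-s|^{2H-2}\,du\,ds\quad(j\ne k),\qquad c_H=H(1-2H).
\end{equation}
So the off-diagonal entries are non-positive, which gives \eqref{dirichlet}. The rest of (i) follows from $\bar\Gamma_j=H\int_{I_j}\{s^{2H-1}+(1-s)^{2H-1}\}ds\ge(2m)^{-1}$. In the Mandelbrot-Van Ness representation of $\zeta^i_j$, the contribution of the white noise on $I_j$ has variance $cm^{-2H}$. It is independent of the rest of $\zeta_j$ and of the earlier increments. This proves (ii).
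\end{proof}

\section{ODEs driven by interpolated approximations}

For a piecewise linear path $x$, let $\Phi_s=\Phi_s(a,x)$ be the solution at time $s$ of \eqref{rde} driven by $x$. Set $J_s=\nabla_a\Phi_s$ and $K_s=J_s^{-1}$. Let $w'$ be an independent copy of $w$. For $\tau\in[0,1]$ set
\[
X=\sqrt{1-\tau}\,w(m)+\sqrt\tau\,w'(2m),\qquad B=\sqrt{1-\tau}\,w+\sqrt\tau\,w',\qquad F^{m,\tau}=\Phi_t(a,X).
\]
Then $B$ is an fBM, $F^{m,0}=y(m)_t$, and $F^{m,1}$ has the law of $y(2m)_t$. In this section and the next, Malliavin calculus refers to the pair $(w,w')$. We use the following known results.
\begin{enumerate}
\item[{\bf (a)}] $\|y(m)_t-y_t\|_{\bD_{q,k}}=O(m^{-\kappa})$ for all $q,k$ and $\kappa<2H-\frac12$ \cite[Theorem 7.6]{ina}.
\item[{\bf (b)}] Let $(Y^i,\tilde Y^i)$, $1\le i\le d$, be independent pairs of centered continuous jointly Gaussian processes whose covariances have two-dimensional $\varrho$-variation at most $L$, and let $2\le2\varrho<p<4$. Then the homogeneous $p$-variation norms of the lifts $\mathbf Y,\tilde{\mathbf Y}$ are at most $C$ in $L^q$, and
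\[
\|d_{p\text{-var}}(\mathbf Y,\tilde{\mathbf Y})\|_{L^q}\le C\sup_s\E[|Y_s-\tilde Y_s|^2]^{\theta}.
\]
Here $\theta=\theta(p,\varrho)>0$ and $C=C(d,p,q,\varrho,L)$. The covariance of $(w^i,w(m)^i)$ has $1/(2H)$-variation bounded in $m$. See \cite[Chapter 15]{fv}, in particular Proposition 15.11 and Theorems 15.33 and 15.37.
\item[{\bf (c)}] Suppose in addition that the Cameron-Martin space of $Y$ embeds, with norm at most $L$, into the paths of finite $p'$-variation, where $1/p+1/p'>1$. Let $N_\beta(\mathbf Y)$ be the number of successive intervals on which the $p$th power of the $p$-variation of $\mathbf Y$ reaches $\beta>0$. Then each exponential moment of $N_\beta(\mathbf Y)$ is bounded in terms of $\beta,p'$ and the above data \cite{cll,fr}. For fBM the embedding holds with $1/p'=H+\frac12$ \cite{fggr}.
\end{enumerate}

\begin{proposition}\label{pr.sob}
{\rm (i)} For each $l\ge0$, the functionals $\nabla_a^l\Phi_s(a,X)$ and $K_s(a,X)$ are bounded in $\bD_\infty$, uniformly in $m,\tau,s$.
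\\
{\rm (ii)} There is $\kappa_0>0$ such that $\|F^{m,\tau}-\Phi_t(a,B(m))\|_{\bD_{q,1}}\le C_qm^{-\kappa_0}$ for all $q,m,\tau$.
\end{proposition}

\begin{proof}
We apply the method of \cite[Sections 6--7]{ina} to $X$. Take $p>1/H$ close to $1/H$. Let $(\hat X,\hat B)$ be constructed from an independent copy of $(w,w')$, and let $\hat\E$ be the expectation over that copy. Let $\mathbf z$ and $\tilde{\mathbf z}$ be the lifts of $(X,\hat X,\lambda)$ and $(B(m),\hat B(m),\lambda)$, where $\lambda_s=s$.

The covariance of $(X,B)$ is a convex combination of those of $(w(m),w)$ and $(w(2m),w)$, and $\E|X_s-B_s|^2\le Cm^{-2H}$. So {\bf (b)} applies uniformly in $m,\tau$. The Cameron-Martin space of $X$ is the image of that of $(w,w')$ under $(h,h')\mapsto\sqrt{1-\tau}\,h(m)+\sqrt\tau\,h'(2m)$, with the quotient norm. Piecewise linear interpolation is uniformly bounded in $p'$-variation, so {\bf (c)} applies uniformly as well. The same holds in dimension $2d$ and for $B(m)$, and adjoining $\lambda$ preserves the estimates \cite[Lemma 5.5, Example 7.3]{ina}. Hence $\|d_{p\text{-var}}(\mathbf z,\tilde{\mathbf z})\|_{L^q}\le C_qm^{-\kappa_0}$. Moreover, for any $C$ and $\beta$,
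\[
M(\mathbf z):=C(1+\|\mathbf z\|_{p\text{-var}})^C\exp(CN_\beta(\mathbf z))
\]
and $M(\tilde{\mathbf z})$ are bounded in every $L^q$.

For $|v|\le1$ let $\Xi_{n,s}=\partial_\ve^n|_{\ve=0}\Phi_s(a+\ve v,X+\ve\hat X)$. Define $\tilde\Xi_n$ in the same way from $(B(m),\hat B(m))$. Then $\Xi_{1,s}=J_s(v+\int_0^sK\sigma(\Phi)\,d\hat X)$. For $n\ge2$, $\Xi_n$ starts at $0$ and satisfies the recursion \cite[(6.7)]{ina}, in which $v$ does not appear. That is, $\Xi_{n,s}=J_s\int_0^sK\,dP_n$, where $dP_n$ is a linear form in $(dX,d\hat X,d\lambda)$ whose coefficients are polynomials in $\Xi_1,\dots,\Xi_{n-1}$ and in derivatives of $\sigma,b$ at $\Phi$. So $\Xi_n$ is obtained from the joint lift of $(X,\hat X,\lambda,\Phi,J,K)$ by finitely many RP integrations with integrands of polynomial growth. The deterministic estimates \cite[Proposition 3.3, Lemma 4.10, Proposition 4.15]{ina} for such integrals and for the Jacobian equation give, with suitable $C,\beta$,
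\[
\|K\|_\infty+\|\Xi_n\|_\infty\le M(\mathbf z),\qquad
\|\Xi_n-\tilde\Xi_n\|_\infty\le M(\mathbf z)M(\tilde{\mathbf z})\,d_{p\text{-var}}(\mathbf z,\tilde{\mathbf z}).
\]

Since $\Xi_{n+l}$ is a polynomial in $v$, the first bound also holds for its coefficient $\Xi_{n,l,s}:=\partial_\ve^n|_{\ve=0}\nabla_a^l\Phi_s(a,X+\ve\hat X)$. By \cite[Lemma 2.3]{ina}, the Hilbert-Schmidt norm of $D^n\nabla_a^l\Phi_s$ is at most $C\hat\E[|\Xi_{n,l,s}|^2]^{1/2}$. Together with $DK=-K(DJ)K$, this proves (i). The second bound, with $v=0$ and $n=0,1$, proves (ii) in the same way.
\end{proof}

\begin{corollary}\label{cor.poly}
Assume {\bf (A)}. For all $Q,A>0$ there is $C$ such that $\PP(\det\Sigma_{F^{m,\tau}}\le s)\le Cs^Q$ for all $m,\tau$ and $s\ge m^{-A}$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the Malliavin covariance matrix at time $t$ of the solution of \eqref{rde} driven by $B$. It has the law of $\Sigma_{y_t}$, because $B$ is a component of a rotation of $(w,w')$. By Proposition \ref{pr.sob} and {\bf (a)}, there is $\kappa>0$ such that $\|\det\Sigma_{F^{m,\tau}}-\det\Sigma\|_{L^q}\le C_qm^{-2\kappa}$ for all $q$. Hence, for every $q$,
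\[
\PP(\det\Sigma_{F^{m,\tau}}\le s)\le\PP(\det\Sigma\le s+m^{-\kappa})+C_qm^{-\kappa q}\le C_q(s^q+m^{-\kappa q}).
\]
It suffices to consider $s\le1$ and to take $q$ large.
\end{proof}

\section{Convergence rate of characteristic functions}

We compare $y(m)$ with $y(2m)$ by the Gaussian interpolation formula of Slepian and Kahane. We use that the covariances of the two drivers agree on the coarser grid, a cancellation which is also exploited for signatures in \cite{hub}.

\begin{proposition}\label{pr.low}
Assume {\bf (A)}. Fix $k\in\N$ and a multi-index $\beta$, and let $f(\xi)=\xi^\beta\ee^{\ii\la\eta,\xi\ra}$. Then, for all $m$ and $|\eta|\le m$,
\[
|\E[f(y(m)_t)]-\E[f(y_t)]|\le Cm^{1-4H}(1+|\eta|)^{-k}.
\]
\end{proposition}

\begin{proof}
Write $F=F^{m,\tau}$ and $\omega=(1+|\eta|)^{-k}$. We will show that
\begin{equation}\label{dtau}
\Bigl|\frac{d}{d\tau}\E[f(F)]\Bigr|\le Cm^{1-4H}\omega,\qquad 0<\tau<1.
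\end{equation}
The proposition follows by integrating in $\tau$, summing over $m,2m,4m,\dots$ and using {\bf (a)}.

Split $1=\psi_F^{1/m}+(1-\psi_F^{1/m})$. By Corollary \ref{cor.poly}, \eqref{ibp2} applies to the first part, and the second has $L^2$-norm at most $Cm^{-k-3}$. Since $|\eta|\le m$, we obtain
\begin{equation}\label{weight}
|\E[\partial^\alpha f(F)Z]|\le C\omega\|Z\|_{\bD_{4,k+3}},\qquad|\alpha|\le3,\quad Z\in\bD_\infty.
\end{equation}

\emph{Step 1: the interpolation formula.} Regard $U^i_s=\Phi_s^*V_i$ as a differential operator in $a$. By variation of constants, $\Phi_s(a,x+\ve h)=\Phi_s(\phi_s,x)$, where $d\phi_s=\ve\sum_iU_s^i(\phi_s)\,dh^i_s$ and $\phi_0=a$. Iterating this equation gives
\[
\frac12\partial_\ve^2\big|_{\ve=0}f(\Phi_t(a,x+\ve h))=\sum_{i,j=1}^d\iint_{0<s<u<t}U_s^iU_u^j(f\circ\Phi_t)(a)\,dh_s^i\,dh_u^j.
\]
Let $R_m(s,u)=\E[\dot w(m)^1_s\,\dot w(m)^1_u]$ and $R=R_{2m}-R_m$. The variable $f(F)$ is a smooth function of finitely many Gaussian variables, and its derivatives grow at most exponentially. Gaussian integration by parts therefore yields
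\begin{equation}\label{interp}
\frac d{d\tau}\E[f(F)]=\iint_{0<s<u<t}g(s,u)R(s,u)\,ds\,du,\qquad g(s,u)=\sum_{i=1}^d\E[U_s^iU_u^i(f\circ\Phi_t)(a)],
\end{equation}
where the flow is driven by $X$. The kernel $R$ is symmetric, and $w(m)$ and $w(2m)$ have the same increments on each $I_j$. With Lemma \ref{lem.cov} (i) this gives, for all $j,l$,
\begin{equation}\label{kernel}
\iint_{(I_j\times I_l)\cap\{s<u\}}R=0,\qquad\iint_{I_j\times[0,1]}(|R_m|+|R_{2m}|)\le6m^{-2H}.
\end{equation}

\emph{Step 2: the oscillation of $g$.} Let $\cY$ be the algebra of processes generated by $v(\Phi_s)$ with $v\in\Cb$ and by the entries of $K_s$ and $\nabla_a^l\Phi_s$, $l\ge1$. It is stable under $\nabla_a$. Its elements are bounded in $\bD_\infty$ by Proposition \ref{pr.sob}. Each $Y\in\cY$ has the following two properties.
\begin{itemize}
\item $dY_s=\sum_{i=0}^dY^{(i)}_s\,dX^i_s$ with $Y^{(i)}\in\cY$, where $X^0_s=s$.
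\item The derivative $\partial_hY_s$ with respect to the driving path, in the direction $h$, is a finite sum of terms $Y'_s\int_0^sY''_r\,dh^i_r$ with $Y',Y''\in\cY$.
\end{itemize}
Indeed, both hold for $\Phi_s$, and they pass to $\cY$ by the chain rule, differentiation in $a$ and $K=J^{-1}$.

The function $g$ is a finite sum of terms $\E[\partial^\alpha f(F)Y_sY'_uY''_t]$ with $|\alpha|\le2$ and $Y,Y',Y''\in\cY$. So $|g|\le C\omega$ by \eqref{weight}. Let $s\in I_j$ and let $s_0$ be the left endpoint of $I_j$. Every Sobolev norm of $\dot X_r$ is $O(m^{1-H})$, and $m^{-1}\le m^{-2H}$. Using the first property twice, we get
\[
Y_s-Y_{s_0}=\sum_{i=1}^dY^{(i)}_{s_0}(X^i_s-X^i_{s_0})+O(m^{-2H})\qquad\text{in }\bD_\infty.
\]
By \eqref{weight}, the remainder contributes at most $Cm^{-2H}\omega$ to $g(s,u)-g(s_0,u)$. For the other terms, let $G=\partial^\alpha f(F)Y^{(i)}_{s_0}Y'_uY''_t$. Then
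\[
\E[G\,(X^i_s-X^i_{s_0})]=\E[\partial_hG],\qquad h_r=\E[X_r(X^i_s-X^i_{s_0})].
\]
The total variation of $h$ is at most $6m^{-2H}$ by \eqref{kernel}. The second property and \eqref{weight} give $|\E[\partial_hG]|\le Cm^{-2H}\omega$. The variable $u$ is treated in the same way. Hence the oscillation of $g$ on each square $I_j\times I_l\subset[0,t]^2$ is at most $Cm^{-2H}\omega$.

\emph{Step 3.} By \eqref{kernel} and Step 2, the squares contained in $[0,t]^2$ contribute at most $Cm^{-2H}\omega\cdot m\cdot m^{-2H}$ to \eqref{interp}. The rest of the domain lies in one strip $[0,1]\times I_l$ and contributes at most $Cm^{-2H}\omega$. Since $-2H\le1-4H$, this proves \eqref{dtau}.
\end{proof}

\section{Estimates for discrete endpoint maps}

This section is deterministic. Fix $n\in\N$. For $h\in[0,1]$ and $x=(x_1,\dots,x_n)\in(\R^d)^n$, set
\[
W_j=hV_0+\sum_{i=1}^dx_j^iV_i,\qquad F_j=\ee^{W_j}\circ\dots\circ\ee^{W_1},\qquad F_0=\mathrm{id}.
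\]
Thus $F_j(y)$ is the position of the scheme after $j$ steps of length $h$ from $y$. Write $\partial_{j,i}=\partial/\partial x^i_j$. Variation of constants gives
\begin{equation}\label{gdef}
\partial_{j,i}F_l=(\nabla F_l)\,g_{j,i}\quad(j\le l),\qquad\text{where}\quad g_{j,i}=F_{j-1}^*\int_0^1(\ee^{sW_j})^*V_i\,ds.
\end{equation}
The vector field $g_{j,i}$ does not depend on $x_{j+1},\dots,x_n$. By Gronwall's inequality, the functions $g_{j,i}$, $(\nabla F_j)^{\pm1}$ and $v(F_j)$ with $v\in\Cb$, and each of their derivatives in $(h,x)$, are bounded by $C\ee^{C|x|}$ uniformly in $h$ and $y$. For a unit vector $\eta\in\R^e$ we set
\[
G(h,y,\eta,x)=\bigl(\la\eta,g_{j,i}(y)\ra\bigr)_{j\le n,\,i\le d},\qquad|G|_N=\max_{|\alpha|\le N}\max_{j,i}|\partial_x^\alpha G_{j,i}|.
\]
The map $x\mapsto F_n(y)$ is critical at $x$ exactly when $G$ vanishes there for some $\eta$. We bound the order of vanishing.

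\begin{proposition}\label{pr.type}
Assume {\bf (C)} and let $n=e$. There exist $N\in\N$ and $C$ such that
\[
|G|_N(0,y,\eta,x)\ge C^{-1}\ee^{-C|x|}\qquad\text{for all }y,\eta,x.
\]
\end{proposition}

\begin{proof}
We take $h=0$. Replacing $x_j$ by $rx_j$ in $g_{j,i}$ and multiplying by $r$ gives $F_{j-1}^*\int_0^r(\ee^{sW_j})^*V_i\,ds$. Differentiating at $r=1$, we obtain
\begin{equation}\label{radial}
g_{j,i}+\sum_{k=1}^dx_j^k\,\partial_{j,k}g_{j,i}=F_j^*V_i.
\end{equation}
This is the only place where $h=0$ is used.

Let $\cA$ be the ring of real functions $u(y,\eta,x)$ which are smooth in $x$ and satisfy, for each $\alpha$, a bound $|\partial^\alpha_xu|\le C\ee^{C|x|}$ uniformly in $(y,\eta)$. It suffices to show that the functions $\partial_x^\alpha G_{j,i}$ generate the unit ideal of $\cA$. Indeed, a finite identity $1=\sum u_{\alpha,j,i}\,\partial_x^\alpha G_{j,i}$ with coefficients in $\cA$ implies the assertion.

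Suppose instead that all these functions lie in a maximal ideal $\mathfrak m$. The field $\cA/\mathfrak m$ contains $\R$. Let $\KK$ be the field of fractions of the formal power series ring $(\cA/\mathfrak m)[[z]]$ in the variables $z=(z_j^i)$. By Leibniz's rule, the Taylor map
\[
\cA\ni u\longmapsto\bar u=\sum_\alpha(\partial_x^\alpha u\bmod\mathfrak m)\frac{z^\alpha}{\alpha!}\in\KK
\]
is a unital ring homomorphism. It carries $\partial_{j,i}$ to the derivation $\partial/\partial z_j^i$ of $\KK$, which we also denote by $\partial_{j,i}$. By assumption, $\bar G=0$.

Let $E_j\subset\KK^e$ be the span of the $\bar g_{l,i}$ with $l\le j$ and $i\le d$, and let $E_0=\{0\}$. The vector $\bar\eta$ is non-zero because $\la\bar\eta,\bar\eta\ra=1$, and it annihilates $E_e$. So $\dim E_e<e$, and $E_{j-1}=E_j$ for some $1\le j\le e$. Fix this $j$ and write $F=F_j$. The derivations $\partial_{j,k}$ kill the generators of $E_{j-1}$, so they preserve $E_{j-1}=E_j$. By \eqref{radial}, $\overline{F^*V_i}\in E_j$. In view of \eqref{gdef}, this means that
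\[
\overline{V_i(F)}\in T:=\overline{\nabla F}\,E_j=\operatorname{span}_\KK\{\overline{\partial_\mu F}\},\qquad1\le i\le d,
\]
where $\mu$ runs over all pairs $(l,k)$.

The $\Cb$-vector fields $U$ with $\overline{U(F)}\in T$ form a Lie algebra. To see this, let $\overline{U(F)}=\sum_\mu c^\mu\overline{\partial_\mu F}$ and $\overline{\tilde U(F)}=\sum_\mu\tilde c^\mu\overline{\partial_\mu F}$ with coefficients in $\KK$. By the chain rule,
\[
\overline{(\nabla\tilde U)(F)}\;\overline{U(F)}=\sum_\mu c^\mu\partial_\mu\overline{\tilde U(F)}
=\sum_{\mu,\nu}c^\mu(\partial_\mu\tilde c^\nu)\overline{\partial_\nu F}+\sum_{\mu,\nu}c^\mu\tilde c^\nu\,\overline{\partial_\mu\partial_\nu F}.
\]
The last sum is symmetric in $U$ and $\tilde U$. Hence $\overline{[U,\tilde U](F)}\in T$.

It follows that $\overline{U(F)}\in T$ for all $U\in\mathcal U$. Since $\dim T<e$, the function $\det\sum_{U\in\mathcal U}U(F)U(F)^\top$ is mapped to $0$. But by {\bf (C)} its reciprocal is a $\Cb$-function of $F$, so it is a unit of $\cA$. This is a contradiction.
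\end{proof}

\begin{corollary}\label{cor.type}
Assume {\bf (C)} and let $n=e$. There are $N,c,C$ such that $|G|_N(h,y,\eta,x)\ge C^{-1}\ee^{-C|x|}$ for all $y,\eta$, whenever $0<h\le c$ and $|x|\le c\log(1/h)$.
\end{corollary}

\begin{proof}
The values of $|G|_N$ at $h$ and at $0$ differ by at most $C'h\ee^{C'|x|}$. If $c$ is small, this is less than half of the lower bound in Proposition \ref{pr.type}.
\end{proof}

Under {\bf (B)} we only need small increments, and a direct computation suffices.

\begin{proposition}\label{pr.loc}
Assume {\bf (B)} and set $\epsilon=H-\gamma/2$. There are $n,N,M$ and $c>0$ such that $|G|_N(h,y,\eta,x)\ge ch^M$ for all $\eta$, whenever $0<h\le c$, $|y-a|\le c$ and $|x|\le ch^\epsilon$.
\end{proposition}

\begin{proof}
Write $\mathrm{ad}=[V_0,\cdot\,]$. Since $\mathrm{ad}$ is a derivation of the bracket, finitely many fields
\begin{equation}\label{nested}
Z=[\mathrm{ad}^{k_1}V_{i_1},[\dots,[\mathrm{ad}^{k_{p-1}}V_{i_{p-1}},\mathrm{ad}^{k_p}V_{i_p}]\dots]],\qquad1\le i_l\le d,
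\end{equation}
span $\R^e$ near $a$. Choose $P$ larger than all the $p$ and $k_l$ that occur, and let $n=P^2$. Let $M$ be the largest value of $k_1+\dots+k_p$. If $V_0$ is not needed, we can take $M=0$.

By \eqref{gdef}, $\partial_{l,k}(F_j^*U)=[g_{l,k},F_j^*U]$ if $l\le j$ and $U$ does not depend on $x_l$. In particular $\partial_{l,k}g_{j,i}=[g_{l,k},g_{j,i}]$ for $l<j$. By the Jacobi identity, for $j_1<\dots<j_p$,
\begin{equation}\label{multi}
\partial_{j_1,i_1}\cdots\partial_{j_{p-1},i_{p-1}}g_{j_p,i_p}=[g_{j_1,i_1},[\dots,[g_{j_{p-1},i_{p-1}},g_{j_p,i_p}]\dots]].
\end{equation}
At $x=0$ we have $g_{j,i}=\int_{j-1}^j(\ee^{shV_0})^*V_i\,ds$. Its $k$th forward difference in $j$ is $h^k(\mathrm{ad}^kV_i+O(h))$ in $\Cb$. In \eqref{multi} at $x=0$, take for each $l$ the $k_l$th difference in $j_l$ at $j_l=(l-1)P+1$. This expresses $h^{k_1+\dots+k_p}(Z+O(h))$ as a fixed linear combination of derivatives of the $g_{j,i}$ of order less than $P$. Hence $|G|_P(h,y,\eta,0)\ge c_1h^M$ for small $h$ and $y$ near $a$.

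Choose $N\ge P$ with $\epsilon(N+1-P)\ge M$. For $|x|\le ch^\epsilon$ with $c\le1$, Taylor's formula at $x$ gives
\[
c_1h^M\le C|G|_N(h,y,\eta,x)+C|x|^{N+1-P}\le C|G|_N(h,y,\eta,x)+Cc\,h^M.
\]
The assertion follows by taking $c$ small.
\end{proof}

\section{Non-degeneracy of the Wong-Zakai approximation}

We need an elementary sublevel set estimate of van der Corput type (cf.\ \cite{ccw}).

\begin{lemma}\label{lem.sub}
Let $G$ be a smooth vector-valued function on a unit cube with $|G|_{N+1}\le\Lambda$, where $\Lambda\ge1$. Let $\theta=3^{-N}$ and $\ve\in(0,1)$. Then the set $\{|G|_0\le\ve,\ |G|_N>\ve^\theta\}$ has measure at most $C\Lambda\ve^\theta$, where $C$ depends only on $N$ and the dimensions.
\end{lemma}

\begin{proof}
Let $\ve_k=\ve^{3^{-k}}$. At each point of the set there is $k<N$ with $|G|_k\le\ve_k$ and $|G|_{k+1}>\ve_{k+1}$. So the set is covered by a bounded number of sets $\{|u|\le\delta^3,\ |\partial_\mu u|>\delta\}$, where $\delta\le\ve^\theta$ and $u$ is a derivative of order less than $N$ of a component of $G$. Cut each unit segment in the direction $\mu$ into at most $3\Lambda/\delta$ intervals of length at most $\delta/(2\Lambda)$. On an interval which meets such a set, $|\partial_\mu u|\ge\delta/2$, so $\{|u|\le\delta^3\}$ has length at most $4\delta^2$ there. By Fubini's theorem, each set of the cover has measure at most $12\Lambda\delta$.
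\end{proof}

\begin{theorem}\label{thm.small}
Assume {\bf (B)}, {\bf (C)} or {\bf (D)}. For every $Q>0$ there exist $m_0,c,C$ such that
\[
\PP(\det\Sigma_{y(m)_t}\le s)\le Cs^Q+C\exp(-c\,\Theta_m),\qquad s>0,\quad m\ge m_0.
\]
\end{theorem}

\begin{proof}
By Section 5, there are $n,N,M$ such that, for large $m$ and all $\eta$,
\begin{equation}\label{type}
|G|_N(1/m,y,\eta,x)\ge m^{-M}\ee^{-M|x|}\qquad\text{if }y\in O,\ |x|\le r_m.
\end{equation}
Under {\bf (B)}, $O$ is a ball around $a$ and $r_m=cm^{\gamma/2-H}$. Under {\bf (C)}, $O=\R^e$ and $r_m=c\log m$. Under {\bf (D)}, $O=\R^e$ and $r_m=\infty$, because $G$ does not depend on $h$. Let $\theta=3^{-N}$ and fix an integer $L$ with $L\theta/2\ge7eQ+3e$.

\emph{Step 1: good blocks.} For $1\le\ell\le\lfloor mt/n\rfloor$, the $\ell$th block is $\bz_\ell=(\zeta_{(\ell-1)n+1},\dots,\zeta_{\ell n})$. It starts at time $t_\ell=(\ell-1)n/m$. Call it good if $y(m)_{t_\ell}\in O$ and $|\bz_\ell|\le r_m$. Let $\Omega_1$ be the event that at least $L$ blocks are good. We claim that, for large $m$,
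\begin{equation}\label{good}
\PP(\Omega_1^c)\le C\exp(-c\,\Theta_m).
\end{equation}
Under {\bf (D)} all blocks are good. Under {\bf (B)}, the first $L$ blocks are good if each has norm at most $c'r_m$, for a small $c'>0$, since the coefficients are bounded. This fails with probability at most $C\exp(-cm^{2H}r_m^2)$. Under {\bf (C)}, $\sum_j|\zeta_j|^2\ge cm(\log m)^2$ on $\Omega_1^c$, while Lemma \ref{lem.cov} (i) gives $\E[\exp(m^{2H}\sum_j|\zeta_j|^2/8)]\le2^{md/2}$. This proves \eqref{good}.

\emph{Step 2: the reduced matrix.} Let $J,K$ be the Jacobian of $y(m)$ and its inverse. Define
\[
v_{j,i}=m\int_{I_j}K_sV_i(y(m)_s)\,ds,\qquad\cC=\sum_{j\le mt}\sum_{i=1}^dv_{j,i}v_{j,i}^\top.
\]
For $j\le mt$ we have $\partial y(m)_t/\partial\zeta_j^i=J_tv_{j,i}$. So Lemma \ref{lem.cov} (i) yields
\begin{equation}\label{reduced}
\Sigma_{y(m)_t}\ge(2m)^{-1}J_t\,\cC J_t^\top.
\end{equation}
For a unit vector $\eta$, let $\eta_\ell=K_{t_\ell}^\top\eta/|K_{t_\ell}^\top\eta|$ and $G^\ell_\eta=G(1/m,y(m)_{t_\ell},\eta_\ell,\cdot\,)$. This function is determined by the earlier blocks. By the flow property, the numbers $\la\eta,v_{j,i}\ra$ with $j$ in block $\ell$ are the components of $|K_{t_\ell}^\top\eta|\,G_\eta^\ell(\bz_\ell)$. Hence
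\begin{equation}\label{block}
|G^\ell_\eta|_0(\bz_\ell)\le|J_{t_\ell}|\,|\cC^{1/2}\eta|.
\end{equation}

By Corollary \ref{cor.poly} with $\tau=0$, it suffices to treat $s=\ve^{7e}$ with $\ve\le m^{-A}$, where $A\ge2$ is as large as we wish. Let $r=(\log(1/\ve))^{2/3}$, so that $\ee^{Cr}=\ve^{-o(1)}$ for every $C$. Let $\Omega_2$ be the event that
\[
|\bz_\ell|\le r\ \text{ and }\ |J_{t_\ell}|\le\ve^{-1}\ \text{ for all }\ell,\qquad|K_t|\le\ve^{-1},\qquad\operatorname{tr}\cC\le\ve^{-2}.
\]
Proposition \ref{pr.sob} bounds $J_s$, $K_s$ and $m^{-1}\operatorname{tr}\cC$ in every $L^q$. Since $m\le1/\ve$ and $\PP(|\bz_\ell|>r)\le C\ee^{-cr^2}$, we get $\PP(\Omega_2^c)\le C_q\ve^q$ for every $q$.

\emph{Step 3: one direction.} Fix $\eta$. Let $B_\ell(\eta)$ be the event that block $\ell$ is good, $|\bz_\ell|\le r$ and $|G_\eta^\ell|_0(\bz_\ell)\le\ve$. If $A$ and $m$ are large, \eqref{type} shows that $|G_\eta^\ell|_N(\bz_\ell)>\ve^\theta$ on this event. Cover $\{|x|\le r\}$ by unit cubes and apply Lemma \ref{lem.sub} with $\Lambda=C\ee^{Cr}$. By Lemma \ref{lem.cov} (ii), again for large $A$ and $m$,
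\[
\PP(B_\ell(\eta)\mid\bz_1,\dots,\bz_{\ell-1})\le Cm^{Hnd}\ee^{Cr}\ve^\theta\le m^{-1}\ve^{\theta/2}.
\]
There are at most $m^L$ choices of $L$ blocks. By successive conditioning, the probability that at least $L$ of the events $B_\ell(\eta)$ occur is at most $\ve^{L\theta/2}$.

\emph{Step 4: all directions.} We use the usual covering argument (cf.\ \cite[Lemma 2.3.1]{nu}). Take an $\ve^3/2$-net of the unit sphere with at most $C\ve^{-3e}$ points. On $\Omega_1\cap\Omega_2\cap\{\lambda_{\min}(\cC)\le\ve^4/4\}$, some $\eta$ in the net satisfies $|\cC^{1/2}\eta|\le\ve^2$. By \eqref{block}, at least $L$ of the events $B_\ell(\eta)$ then occur. So this intersection has probability at most $C\ve^{L\theta/2-3e}\le Cs^Q$. On the rest of $\Omega_1\cap\Omega_2$, \eqref{reduced} gives $\lambda_{\min}(\Sigma_{y(m)_t})\ge\ve^6/(8m)>\ve^7$, and hence $\det\Sigma_{y(m)_t}>s$. Together with the bounds on $\PP(\Omega_1^c)$ and $\PP(\Omega_2^c)$, this proves the theorem.
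\end{proof}

\begin{remark}
In general $m_0$ must depend on $Q$. Suppose that $b=0$ and $\operatorname{rank}\sigma(a)<e$. Then $\det\Sigma_{y(m)_t}$ is a smooth function of $(\zeta_1,\dots,\zeta_m)$ which vanishes at the origin, so its negative moment of order $md$ is infinite. Thus no $y(m)_t$ is non-degenerate in the sense of Malliavin, even under {\bf (D)}.
\end{remark}

\section{Local limit theorem}

We can now state our main theorem in full.

\begin{theorem}\label{thm.main}
Assume {\bf (A)} and let $k\in\N$. For large $m$, the law of $y(m)_t$ can be written as $p_t^m(\xi)\,d\xi+\nu_m(d\xi)$, with a non-negative $C^k$-function $p_t^m$ and a non-negative measure $\nu_m$, such that
\[
\|p_t^m-p_t\|_{(k)}\le Cm^{1-4H},\qquad\nu_m(\R^e)=O(m^{-N})\quad\text{for every }N.
\]
In the cases {\bf (B)}--{\bf (D)} one can achieve $\nu_m(\R^e)\le C\exp(-c\,\Theta_m)$. In particular, $\nu_m=0$ under {\bf (D)}.
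\end{theorem}

\begin{proof}
Let $l=k+e+1$ and take $Q$ so large that \eqref{ibp2} holds with exponent $l+1$. Set $\ve_m=1/m$ in the case {\bf (A)}. In the other cases set $\ve_m=\exp(-c\,\Theta_m/Q)$, with $c$ from Theorem \ref{thm.small}. By Corollary \ref{cor.poly} or Theorem \ref{thm.small}, the pairs $(y(m)_t,\ve_m)$ satisfy \eqref{nd} uniformly for large $m$. Let $\psi_m=\psi^{\ve_m}_{y(m)_t}$ and
\[
\mu_m=\E[\psi_m;\,y(m)_t\in\cdot\,],\qquad\nu_m=\E[1-\psi_m;\,y(m)_t\in\cdot\,].
\]
Since $\nu_m(\R^e)\le\PP(\det\Sigma_{y(m)_t}<2\ve_m)$, the same two results give the bounds on $\nu_m$.

Let $f(\xi)=\xi^\beta\ee^{\ii\la\eta,\xi\ra}$ with $|\beta|\le k$. We claim that
\begin{equation}\label{fourier}
\Bigl|\int f\,d\mu_m-\E[f(y_t)]\Bigr|\le Cm^{1-4H}(1+|\eta|)^{-l},\qquad\eta\in\R^e.
\end{equation}
Note that $m^{-1}\le m^{1-4H}$. For $|\eta|\le m$, the claim follows from Proposition \ref{pr.low} and $|\int f\,d\nu_m|\le C\nu_m(\R^e)^{1/2}\le Cm^{-l-1}$. For $|\eta|>m$, \eqref{ibp2} bounds each of the two terms by $C|\eta|^{-l-1}\le Cm^{-1}|\eta|^{-l}$.

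By \eqref{fourier} and Fourier inversion, $\mu_m$ has a $C^k$-density $p_t^m$, and
\[
|\partial^\alpha\{\xi^\beta(p_t^m-p_t)\}|\le Cm^{1-4H},\qquad|\alpha|,|\beta|\le k.
\]
Leibniz's rule gives the bound in $\|\cdot\|_{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.llt} and \ref{thm.moll}]
Theorem \ref{thm.llt} is the case {\bf (D)} of Theorems \ref{thm.small} and \ref{thm.main}. The bound in total variation follows from Theorem \ref{thm.main} with $k=e+1$. Finally, $\|\varphi_\rho*p_t-p_t\|_\infty\le C\rho^2$ because $\varphi_\rho$ is even. So the left side of \eqref{new} is at most $C(m^{1-4H}+\rho^2+\rho^{-e}\nu_m(\R^e))$, and the last term is $O(1/m)$ in the stated ranges of $\rho$.
\end{proof}

The full form of Inahama's theorem \cite[Theorem 7.7]{ina} concerns Watanabe distributions. Let $0<\kappa<2H-\frac12$, $\beta\ge0$, $1<q<\infty$, $1/q+1/q'=1$ and $r>\beta+e/q'+1$. Write $T_\rho=(1-\Delta)^{\beta/2}\varphi_\rho$, where $\varphi_0$ is the Dirac mass at $0$. The theorem states that, under {\bf (A)},
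\[
\mathcal E_m(\rho):=\sup_{\xi\in\R^e}\|T_\rho(y(m)_t-\xi)-T_0(y_t-\xi)\|_{\bD_{q,-r}}
\]
satisfies $\mathcal E_m(m^{-\delta})=O(m^{-\kappa\wedge\delta})$ for every $\delta>0$. We extend it, with the same parameters, to narrower mollifiers and to no mollifier.

\begin{theorem}\label{thm.wat}
Let $\rho_m\ge0$ decay faster than every power of $m$. Assume either {\bf (D)}, or one of {\bf (B)} and {\bf (C)} together with $\log(1/\rho_m)=o(\Theta_m)$. Then $\mathcal E_m(\rho_m)=O(m^{-\kappa})$. Under {\bf (D)} one may take $\rho_m=0$: for large $m$, the limit $T_0(y(m)_t-\xi):=\lim_{\rho\searrow0}T_\rho(y(m)_t-\xi)$ exists in $\bD_{q,-r}$.
\end{theorem}

\begin{proof}
Let $k=\lfloor r\rfloor>\beta+e/q'$. Choose $p\in(1,q')$ and $\theta\in(0,1)$ with $k-\beta-e/p>\theta$, and let $p'=p/(p-1)$. Write $F=y(m)_t$ and define $\ve_m,\psi_m$ as above, with $Q$ sufficiently large. Since $\mathbf 1_{\{\det\Sigma_F>\ve_m\}}\le\psi_F^{\ve_m/2}$, \eqref{ibp2} shows that the law of $F$ restricted to $\{\det\Sigma_F>\ve_m\}$ has a density bounded uniformly in $m$.

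Let $Z\in\bD_\infty$ with $\|Z\|_{\bD_{q',r}}\le1$. By \eqref{ibp1} with $(q_1,q_2)=(p',q')$,
\[
|\E[\partial^\alpha f(F)\psi_mZ]|\le C\|f\|_{L^{p'}(\R^e)},\qquad|\alpha|\le k.
\]
So the signed measure $\E[\psi_mZ;F\in\cdot\,]$ has a density $u$ with $\|u\|_{W^{k,p}}\le C$. By the Sobolev embedding, $(1-\Delta)^{\beta/2}u$ has $\theta$-H\"older norm at most $C$. Hence, for $0<\rho\le\rho'\le1$,
\[
|\E[(T_\rho-T_{\rho'})(F-\xi)\,\psi_mZ]|\le C(\rho')^\theta.
\]
We also have $\|T_\rho\|_\infty\le C\rho^{-\beta-e}$. By duality,
\[
\|(T_\rho-T_{\rho'})(F-\xi)\|_{\bD_{q,-r}}\le C(\rho')^\theta+C\rho^{-\beta-e}\exp(-c\,\Theta_m).
\]
Under {\bf (D)} the last term is absent, so the limit $\rho\searrow0$ exists. Now take $\rho=\rho_m$ and $\rho'=m^{-1/\theta}$, and apply Inahama's theorem with $\delta=1/\theta$.
\end{proof}

\section{Examples}

In this section we prove Theorem \ref{thm.sharp}. In all examples $a=0$ and $t=1$.

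\subsection{Optimality of the rate}

Let $V_1=\partial_1$, $V_2=\cos(y^1)\partial_2+\sin(y^1)\partial_3$ and $b=0$ on $\R^3$. The fields $V_1,V_2,[V_1,V_2]$ are orthonormal, so {\bf (D)} holds. Let
\[
M_m=\E[|y(m)^2_1+\ii y(m)^3_1|^2],\qquad M=\E[|y_1^2+\ii y_1^3|^2]=\lim_{m\to\infty}M_m,
\]
where the superscripts on $y$ denote coordinates. It suffices to show that $M-M_m\ge cm^{1-4H}$ for large $m$. Indeed, by Theorem \ref{thm.llt} the region $|\xi|>R$ contributes at most $Cm^{1-4H}/R$ to $M-M_m$. Fixing a large $R$, we then get $\int_{|\xi|\le R}|p_1^m-p_1|\,d\xi\ge c'm^{1-4H}$, which is (i).

We have $y(m)_1^2+\ii y(m)_1^3=\sum_jv_j\zeta_j^2$ with $v_j=m\int_{I_j}\exp(\ii w(m)^1_s)\,ds$. By \eqref{dirichlet},
\begin{equation}\label{Mm}
M_m=\sum_j\bar\Gamma_j\E|v_j|^2+\sum_{j<k}|\Gamma_{jk}|\,\E|v_j-v_k|^2,\qquad\sum_j\bar\Gamma_j=1.
\end{equation}
If $H=1/2$, then $M_m=\E|v_1|^2=1-(12m)^{-1}+O(m^{-2})$, as required.

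Let $H<1/2$. Set $\psi(r)=2(1-\exp(-r^{2H}/2))$ and $\phi(r)=(1-r)\psi(r)$. As $\psi$ is increasing and concave, $\phi$ is concave on $[0,1]$. Fatou's lemma in \eqref{Mm}, with \eqref{offdiag}, gives
\[
M\ge1+c_H\int_0^1\phi(r)r^{2H-2}\,dr.
\]
An increment of $w(m)$ over a time $l/m$ is a convex combination of two such increments of $w$. So Jensen's inequality gives $\E|v_j-v_{j+l}|^2\le\psi(l/m)$. Moreover, $|\Gamma_{j,j+l}|=c_Hm^{-1}\int(1-|mr-l|)_+r^{2H-2}\,dr$. Hence
\[
M_m\le1+c_H\int_0^1\phi_m(r)r^{2H-2}\,dr,
\]
where $\phi_m\le\phi$ is the piecewise linear interpolation of $\phi$ on $\{j/m\}$. Since $\phi(r)\sim r^{2H}$ at $0$,
\[
M-M_m\ge c_H\int_0^{1/m}(\phi-\phi_m)(r)\,r^{2H-2}\,dr\sim c_H\Bigl(\frac1{4H-1}-\frac1{2H}\Bigr)m^{1-4H}.
\]
The constant is positive, and (i) follows.

\subsection{A uniformly elliptic equation with atoms}

In one step with a large increment $x$, the drift bends the trajectory by an amount of order $1/(mx)$. We amplify this deviation, so that the state records $x$, and use it to correct the speed. The step then ends at a point which does not depend on $x$.

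\emph{The coefficients.} We write $\R^3=\R\times\CC\ni(u,v)$. Fix a non-negative $\chi_0\in C_c^\infty((0.4,0.6))$ with integral $1$. Fix $\beta_0\in C_c^\infty((0.2,0.8))$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $[0.3,0.7]$. Since $\operatorname{Re}(1/v)-1$ vanishes at $v=1$, there are $\ve_0\in(0,1/10)$ and an even function $f\in C_c^\infty(\CC,\R)$ such that $\|f\|_\infty\|\chi_0\|_\infty\le1/2$ and
\[
f(v)=0\quad(|v|\le1/2),\qquad f(v)=\operatorname{Re}(1/v)-1\quad(|v-1|\le\ve_0).
\]
Choose inductively $m_k\in\N$ and $L_k>0$, $k\ge1$, such that, with $M_k=m_kL_k$,
\[
L_1\ge1+3/\ve_0,\qquad L_{k+1}\ge10L_k,\qquad M_{k+1}\ge10M_k,\qquad\log m_k\le L_k.
\]
For odd $k$ we take $m_k=(k+1)/2$ and $L_k$ large. For even $k$ we take $m_k$ large and even, and $L_k=\log m_k$. Set $L_0=0$ and
\begin{gather*}
B(u)=\sum_{k\ge1}(\log M_k)\beta_0(u/L_k),\qquad\chi_k(u)=\int_0^1\chi_0((u-s)/L_k)\,ds,\\
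A(u,v)=\Bigl(1+f(v)\sum_{k\ge1}\chi_k(u)\Bigr)^{-1}.
\end{gather*}
In each sum the supports are disjoint. Since $\log M_k\le2L_k$, we have $B'\in\Cb$. Also $A\in\Cb$ and $2/3\le A\le2$. The support of $\chi_k$ lies in $[0.3L_k,0.7L_k]$, where $\ee^B=M_k$. For every continuous $1$-periodic function $g$,
\begin{equation}\label{periodic}
\int\chi_k(u)g(u)\,du=L_k\int_0^1g(u)\,du.
\end{equation}

Take a smooth, odd, non-decreasing $r_0$ with $r_0'(0)>0$ and $r_0=1$ on $[1,\infty)$. Let $r\in\Cb(\R)$ be equal to $(-1)^kr_0(u-L_k)$ for $|u-L_k|\le1$, $k\ge0$, and locally constant elsewhere. Then $r(L_k)=0$, $\inf(|r|+|r'|)>0$, and $B=0$ wherever $r'\ne0$. Take $\iota\in\Cb(\CC,\CC)$ with $\iota(v)=v$ for $|v|\le2$, and set
\[
\omega(u)=\{r'(u)-B'(u)r(u)+2\pi\ii r(u)\}\ee^{2\pi\ii u}.
\]
Our equation is
\begin{equation}\label{trap}
\begin{aligned}
du&=A(u,v)\,dw^1,\\
dv&=A(u,v)\bigl\{B'(u)\iota(v)\,dw^1+\omega(u)(dw^2+\ii\,dw^3)+r'(u)\,dt\bigr\}.
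\end{aligned}
\end{equation}
Its coefficients are of class $\Cb$. The determinant $\det\sigma=A^3|\omega|^2$ is bounded away from zero, so $\sigma$ is uniformly elliptic.

\begin{lemma}
Let $m=m_k$. Consider a step of the scheme for \eqref{trap} with increment $(x,z)\in\R\times\CC$, where $||x|-L_k|\le1$ and $|z|\le2$. It maps $(0,0)$ to $(L_k,0)$ if $x>0$, and $(L_k,0)$ to $(0,0)$ if $x<0$.
\end{lemma}

\begin{proof}
The step is the time-one map of
\[
\dot u=Ax,\qquad\dot v=A\{B'\iota(v)x+\omega z+r'/m\}.
\]
Note that $|z/x|+|L_k/|x|-1|\le\ve_0$. Consider the curve
\[
v(u)=r(u)\Bigl(\frac zx\,\ee^{2\pi\ii u}+\frac{\ee^{B(u)}}{mx}\Bigr),\qquad0\le u\le L_k.
\]
We have $|v|\le2$, since $\ee^B\le M_k$ on $[0,L_k]$. Using $r'\ee^B=r'$, we find $v'=B'v+\omega z/x+r'/(mx)$. So the graph of $v$ is an orbit which joins $(0,0)$ and $(L_k,0)$. It is traversed in the time $|x|^{-1}\int_0^{L_k}A(u,v(u))^{-1}du$, and we must show that this time is $1$.

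On the support of $\chi_j$ with $j<k$ we have $|v|\le1/2$, so $f(v)=0$. On the support of $\chi_k$ we have $v=\pm(L_k+z\ee^{2\pi\ii u})/|x|$, and hence
\[
f(v(u))=\operatorname{Re}\frac{|x|}{L_k+z\ee^{2\pi\ii u}}-1.
\]
By the mean value property, the average of the right side over a period is $|x|/L_k-1$. Now \eqref{periodic} gives $\int_0^{L_k}A^{-1}du=L_k+L_k(|x|/L_k-1)=|x|$.
\end{proof}

Let $m=m_k$ and $\bar\zeta_j=(-1)^{j-1}L_k$. Let $E$ be the event that $|\zeta_j^1-\bar\zeta_j|$, $|\zeta_j^2|$ and $|\zeta_j^3|$ are at most $1$ for all $j$. By the lemma, $y(m)_1$ is constant on $E$. Clearly $\PP(E)>0$, and every positive integer occurs among the $m_k$. So $y(m)_1$ has an atom for every $m$.

Now let $k$ be even. Then $m$ is even and $L_k=\log m$. For $c\in\R^m$,
\[
\la c,\bar\zeta\ra^2\le L_k^2\,m\sum_{j<m}(c_j-c_{j+1})^2\le CL_k^2m^{1+2H}\la c,\Gamma c\ra.
\]
The last inequality is clear for $H=1/2$. For $H<1/2$ it follows from \eqref{dirichlet} and $|\Gamma_{j,j+1}|=(1-2^{2H-1})m^{-2H}$. Thus $\la\bar\zeta,\Gamma^{-1}\bar\zeta\ra\le Cm^{1+2H}(\log m)^2$. The Cameron-Martin lower bound for translates of a symmetric set gives
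\[
\PP(E)\ge\exp\bigl(-\tfrac12\la\bar\zeta,\Gamma^{-1}\bar\zeta\ra\bigr)\,\PP\bigl(\max_{i,j}|\zeta_j^i|\le1\bigr).
\]
The last probability tends to $1$. This proves (ii).

\subsection{Equations which are non-degenerate only locally}

For (iii) and (iv) we use the equation
\[
dy^1=dw^1,\qquad dy^2=f(y^1)\,dw^2,\qquad f\in\Cb(\R).
\]
Suppose that $u\mapsto\int_0^uf$ vanishes on an interval $I\subset(0,\infty)$. If $w^1_s\in I$ for all $s\in[1/m,1]$, then $y(m)_1\in I\times\{0\}$. Indeed, the first step changes $y^2$ by $(\zeta_1^2/\zeta_1^1)\int_0^{\zeta_1^1}f=0$, and $f$ vanishes along all later steps.

\begin{proof}[Proof of Theorem \ref{thm.sharp} {\rm (iii)}]
Take $f$ supported in $[-1,1]$ with $f(0)=1$ and $\int_0^1f=0$. For $s\ge1/m$ write $w^1_s=\beta_sw^1_{1/m}+\tilde w_s$, where
\[
\beta_s=\tfrac12\{1+(ms)^{2H}-(ms-1)^{2H}\}\in[\tfrac12,1].
\]
Then $\tilde w$ is independent of $w^1_{1/m}$, and $|\tilde w_s|\le2\|w^1\|_\infty$. Choose $L$ with $\PP(2\|w^1\|_\infty\le L)\ge1/2$. The event that $\sup_s|\tilde w_s|\le L$ and $2L+2\le w^1_{1/m}\le2L+3$ has probability at least $\exp(-Cm^{2H})$. On this event $w_s^1\in I:=[1,3L+3]$ for all $s\ge1/m$.
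\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp} {\rm (iv)}]
Let $m_1=1$, and let $m_{k+1}$ be the least integer $m\ge100m_k$ with $m\vartheta_m\le\ee^{-8m_k}$. The decay of $\vartheta_m$ implies $\log m_{k+1}=o(m_k)$. Set $r_k=m_k^{-1/2}$ and $\ve_k=\exp(-\sqrt{m_k\log m_{k+1}})$. Take $\phi\in C_c^\infty((1,2))$ with integral $0$ and equal to $1$ on some interval. Let
\[
f(u)=\sum_{k\ge1}\ve_k\,\phi(|u|/r_{k+1}).
\]
Since $\ve_k$ decays faster than every power of $r_{k+1}$, we have $f\in\Cb$.

We first check {\bf (A)}. The derivative of $y_1^2$ with respect to $w^2$ is orthogonal to $Dy^1_1$, so $\det\Sigma_{y_1}\ge\int_0^1f(w^1_s)^2ds$. Let $A_k$ be the event that $k$ is the least index with $\|w^1\|_\infty\ge2r_{k+1}$. The Brownian small ball estimate gives $\PP(A_k)\le C\ee^{-cm_k}$. On $A_k$, the path crosses an interval of length $cr_{k+1}$ on which $f=\ve_k$. If $\Lambda$ is the $1/4$-H\"older norm of $w^1$, this takes a time of at least $(cr_{k+1}/\Lambda)^4$. Hence $\det\Sigma_{y_1}\ge\ee^{-o(m_k)}\Lambda^{-4}$ on $A_k$. By the Cauchy-Schwarz inequality and summation over $k$, all negative moments are finite.

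Finally, let $m=m_{k+1}$ and $I=(2r_{k+1},r_k)\subset[0,1]$. The primitive of $f$ vanishes on $I$, and $0.8r_k\le|I|\le1$. With a fixed positive probability, $w^1_{1/m}\in[3r_{k+1},4r_{k+1}]$. Brownian motion started at distance $x$ from an endpoint of $I$ stays in $I$ up to time $1$ with probability at least $\sin(\pi x/|I|)\exp(-\pi^2/(2|I|^2))$. Therefore, for large $k$,
\[
\PP\bigl(y(m)_1\in[0,1]\times\{0\}\bigr)\ge c\,m^{-1/2}\ee^{-8m_k}\ge\vartheta_m.\qedhere
\]
\end{proof}

\end{document}
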